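\documentclass[twoside,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{epigraph}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the real Yau--Zaslow formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$K3$ surfaces, compactified Picard variety, Abel map, Yau--Zaslow formula, Welschinger signs}

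\subjclass[2020]{Primary: 14N10; Secondary: 14P25, 14J28}


\begin{abstract}
We prove the Kharlamov--R\u asdeaconu formula for real rational curves on $K3$ surfaces
by means of Serre duality and the Leray--Hirsch theorem, without hyperk\"ahler geometry.
\end{abstract}

\maketitle

\epigraph{\scriptsize ``Simplify, simplify.''}{\it Henry David Thoreau, Walden.}

\section*{Introduction}

Kharlamov and R\u asdeaconu \cite{kr} found a real counterpart of the Yau--Zaslow
formula \cite{yz}. It counts a real nodal rational curve with its Welschinger sign
\cite{welschinger}, which is $(-1)^s$ for a curve with $s$ isolated real points.
In this note we give a simpler proof of their result. Below, $X^{[g]}$ is the
Hilbert scheme of $g$ points on a surface $X$, the subscript $\RR$ indicates the real locus,
and $e$ is the Euler characteristic.

\begin{main}[Kharlamov--R\u asdeaconu]
\label{main}
Let $|L|$ be a complete real linear system of dimension $g$, formed by curves of genus $g$,
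on a generic real $K3$ surface $X$. For $g\ge2$, suppose that $X$ has Picard rank $1$ and that
$L$ is primitive. Then the numbers $n_\pm$ of real rational curves in $|L|$ with
Welschinger sign $\pm1$ satisfy
$$
n_+-n_-=(-1)^g e(X^{[g]}_\RR),\qquad n_++n_-\ge |e(X^{[g]}_\RR)|.
$$
\end{main}

Like Beauville's proof of the complex formula \cite{beauville}, the proof in \cite{kr} has two
steps. The first identifies the count, up to sign, with the Euler characteristic of the real locus
of a relative compactified Picard variety $J$. The second, and deeper, compares $J$ with $X^{[g]}$.
It uses Mukai's theorem that $J$ is a smooth symplectic variety, equivariant deformations of
both spaces to non-algebraic hyperk\"ahler manifolds, the global Torelli theorem, and a study of
the automorphisms of these manifolds. The arithmetic Yau--Zaslow formula of Pajwani and
P\'al \cite{pp} relies on the same comparison for its real part.

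We replace this step by a direct argument. Consider the space $\Gamma$ of pairs $Z\subset C$,
where $Z\in X^{[g]}$ and $C\in|L|$. It maps to $X^{[g]}$ and to $J$, and the two fibers through any
point are projective spaces. By Serre duality they have \emph{the same dimension} $k$.
Fix $k$ and pass to the real loci. By the Leray--Hirsch theorem, each of the two maps multiplies
the mod $2$ Poincar\'e polynomial by $1+t+\dots+t^k$. We cancel this factor, put $t=-1$, and
sum over $k$. The surface is never deformed, and we do not need to know that $J$ is smooth.
The argument gives the equality of Euler characteristics that Theorem \ref{main} requires;
it does not give the diffeomorphism of real loci obtained along the way in \cite{kr}.

The idea of cancelling a projective space stratum by stratum is due to G\"ottsche and Huybrechts
\cite[\S1.2]{gh}, who applied it to virtual Hodge polynomials of moduli spaces of rank $2$ sheaves.
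Over $\CC$, the space $\Gamma$ and its strata were studied, with their higher rank analogs, by
Markman \cite{markman} and by Kawai and Yoshioka \cite{ky}. Our contribution is the use of this
idea for real loci. There, a tautological line bundle of degree $-1$ on the fibers makes ordinary
cohomology sufficient, so that neither motivic integration nor virtual Betti numbers \cite{mp}
are needed. We also give shorter proofs of the two statements about curves that make up the first step.

To reach the closed formula, we prove the real version of G\"ottsche's formula \cite{gottsche}
as well. Here the method is that of \cite{kr}, with less bookkeeping.

\begin{main}[Kharlamov--R\u asdeaconu]
\label{realG}
Let $X$ be a complex surface with an anti-holomorphic involution, and put $e_\CC=e(X)$,
$e_\RR=e(X_\RR)$. Then
$$
\sum_{n\ge0}e(X^{[n]}_\RR)q^n=
\prod_{r\ge1}\bigl(1+(-q)^r\bigr)^{-e_\RR}\prod_{s\ge1}(1-q^{2s})^{-(e_\CC-e_\RR)/2}.
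$$
\end{main}

Changing $q$ to $-q$ and putting $e_\CC=24$ gives the real Yau--Zaslow formula.

\begin{cor}
\label{ryz}
In the setting of Theorem \ref{main}, the number $n_+-n_-$ is the coefficient of $q^g$ in
$$
\prod_{r\ge1}(1+q^r)^{-e_\RR}\prod_{s\ge1}(1-q^{2s})^{-(24-e_\RR)/2}.
$$
It is thus determined by $g$ and $e_\RR$, and does not change under equivariant deformations of $X$.
\end{cor}

\noindent{\bf Conventions:}
Complex conjugation is denoted by $c$. As in \cite{kr}, \emph{generic} means for $g\ge2$ that the
rational curves in $|L|$ are nodal, a condition which holds generically by Chen's theorem \cite{chen}.
For $g=1$ it means that each singular member of the pencil is an integral curve with one node.
There are finitely many rational curves in $|L|$, since a $K3$ surface is not uniruled.

Euler characteristics are taken with compact supports. On semialgebraic sets, $e$ is the
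alternating count of open cells. It is additive and multiplicative, and every
semialgebraic map $f:V\to B$ satisfies the Fubini formula \cite{viro}
\begin{equation}
\label{fubini}
e(V)=\sum_{m\in\ZZ}m\cdot e\bigl(\{b\in B: e(f^{-1}(b))=m\}\bigr).
\end{equation}
So does every real analytic map of compact manifolds \cite[\S9.7]{ks}.
Theorem \ref{realG} presupposes finiteness: we take $(X,c)$ to be, as a smooth manifold with
involution, the interior of a compact one with possibly empty boundary. If $X$ is not algebraic,
$X^{[n]}$ is the Douady space.

\section{Compactified Picard varieties}
\label{sec:picard}

\subsection{Preliminaries}
By a \emph{rank $1$ sheaf} on an integral projective complex curve we mean a torsion-free coherent
sheaf of rank $1$. A nonzero homomorphism between two such sheaves is injective, and their
endomorphisms are scalars. We use two classical facts.

\begin{itemize}
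\item[(a)] For a flat projective family of geometrically integral curves over a real projective
variety, the \'etale sheafification of the functor of flat families of rank $1$ sheaves with given
$\chi$ is represented by a real projective scheme over the base. Its formation commutes with
base change \cite[\S8]{ak}.
\item[(b)] Let $Y$ be an integral nodal curve and $A$ a set of its nodes. Let $Y_A$ be obtained from
$Y$ by normalizing the nodes outside $A$. Direct image is a bijection from $\Pic(Y_A)$ onto the set of
isomorphism classes of rank $1$ sheaves on $Y$ that are locally free at the nodes in $A$ and at no other
node \cite{seshadri}; see also \cite[\S\S2--3]{beauville}.
\end{itemize}

We always take $\chi=-1$, that is, degree $g-2$ on curves of arithmetic genus $g$.
For a single curve $Y$, we denote the scheme in (a) by $J(Y)$. Its real points are the
classes of sheaves isomorphic to their conjugates. Since $\chi$ is odd, the next lemma shows that
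these sheaves are defined over $\RR$.

\begin{lem}
\label{reality}
Let $\FF$ be a coherent sheaf on the complexification of a real projective variety. Suppose that
$\End\FF=\CC$ and that $\FF$ is isomorphic to its conjugate. Then either $\FF$ is defined over $\RR$,
or $c$ lifts to an antilinear automorphism of $\FF$ with square $-1$. In the second case all
$h^i(\FF)$ are even.
\end{lem}

\begin{proof}
An isomorphism with the conjugate is an antilinear lift $\sigma$ of $c$. The scalar $\sigma^2$
commutes with $\sigma$, so it is real, and rescaling $\sigma$ makes it $\pm1$. If $\sigma^2=1$, then
$\FF$ descends to $\RR$. If $\sigma^2=-1$, then each $H^i(\FF)$ is a quaternionic vector space.
\end{proof}

\subsection{The contribution of a real curve}
Let $Y$ be a real projective curve, integral over $\CC$, and let $\nu:\widetilde Y\to Y$ be its
normalization. The next two propositions are the degree $g-2$ forms of results in \cite{kr}.
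The first proof combines Beauville's use of tensoring by line bundles \cite[\S2]{beauville} with the
Lefschetz fixed point theorem. The second treats all partial normalizations at once, as in \cite[\S6]{pp}.

\begin{prop}
\label{nullity}
If $\widetilde Y$ has positive genus, then $e(J(Y)_\RR)=0$.
\end{prop}

\begin{proof}
Fix a point $x_0$ in the smooth complex locus $U$ of $Y$. For $x\in U$, consider the real line bundle
$$
M_x=\OO_Y\bigl(x+c(x)-x_0-c(x_0)\bigr).
$$
Tensoring by $M_x$ is a self-map of the compact polyhedron $J(Y)_\RR$. It depends continuously
on $x$, and $U$ is connected, so it is homotopic to the identity. Its Lefschetz number is therefore
$e(J(Y)_\RR)$, and it suffices to find an $x$ for which it has no fixed point.

Choose a holomorphic $1$-form $\eta\ne0$ on $\widetilde Y$ with $c^*\eta=\bar\eta$. For a path
$\gamma$ from $x_0$ to $x$,
$$
\int_\gamma\eta+\int_{c\circ\gamma}\eta=2\operatorname{Re}\int_\gamma\eta .
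$$
Near $x_0$ this is a nonconstant continuous function of $x$, so it takes a value outside the countable
group of periods of $\eta$. For such an $x$, the bundle $\nu^*M_x$ is nontrivial by Abel's theorem.
But an isomorphism $\FF\otimes M_x\cong\FF$ would give $N\otimes\nu^*M_x\cong N$ for the line
bundle $N=\nu^*\FF/\text{torsion}$, and so would trivialize $\nu^*M_x$.
\end{proof}

A real node is a \emph{cross point} if its two branches are real, and a \emph{solitary point}
if they are conjugate.

\begin{prop}
\label{nodal}
If $Y$ is rational and nodal, with $r$ cross points, then $e(J(Y)_\RR)=(-1)^r$.
\end{prop}

\begin{proof}
By (b), direct image is an equivariant bijective morphism
$$
\coprod_A Q_A\longrightarrow J(Y),\qquad Q_A=\Pic^{|A|-2}(Y_A),
$$
where $A$ runs over all sets of nodes. Hence $e(J(Y)_\RR)$ is the sum of $e((Q_A)_\RR)$ over the
$c$-invariant sets $A$. Each $(Q_A)_\RR$ is either empty or a translate of $\Pic^0(Y_A)_\RR$.

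A line bundle of degree $0$ on $Y_A$ is obtained from the trivial bundle on $\widetilde Y\cong\PP^1$ by
gluing the two fibers over each $a\in A$ with a constant $z_a$. This identifies $\Pic^0(Y_A)$ with
$(\CC^*)^A$, and interchanging the two branches at $a$ inverts $z_a$. The reality condition is thus
$z_a=\bar z_a$ at a cross point and $z_a=\bar z_a^{-1}$ at a solitary point. At a pair of conjugate
nodes, one constant is free and determines the other. So $\Pic^0(Y_A)_\RR$ is a product of
factors $\RR^*$, $S^1$ and $\CC^*$, respectively, whose Euler characteristics are $-2$, $0$ and $0$.

It follows that only sets $A$ of cross points contribute. For these, $(Q_A)_\RR$ is nonempty:
$Q_\emptyset$ is a single point, while for $A\ne\emptyset$ the curve $Y_A$ has a smooth real point,
and hence real line bundles of every degree. Therefore
$$
e(J(Y)_\RR)=\sum_{j=0}^r\binom rj(-2)^j=(-1)^r.
$$
\end{proof}

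\section{Proof of Theorem \ref{main}}
\label{sec:main}

The inequality in the theorem follows from the equality. If $g=0$, the system consists of one smooth
rational curve and both sides equal $1$. If $g=1$, the real locus of a real member of the pencil has
Euler characteristic $0$, $-1$ or $1$, according as this member is smooth, has a cross point, or has a
solitary point. Then \eqref{fubini} gives $e(X_\RR)=n_--n_+$, as required.

From now on $g\ge2$. Since $L^2=2g-2>0$, the surface $X$ is projective. Since $L$ generates $\Pic X$,
every curve in $|L|$ is integral. We may assume that $L$ is defined over $\RR$. Otherwise, by
Lemma \ref{reality}, $h^0(L)=g+1$ is even and $L$ has an antilinear lift of $c$ with square $-1$.
Such a map preserves no complex line, so $X$ and $|L|$ have no real points. As $g$ is odd,
neither has $X^{[g]}$, and both sides vanish.

Let $J\to|L|$ be the scheme provided by (a). Its points are the pairs $(C,\FF)$ with $C\in|L|$ and
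$\FF\in J(C)$. A real nodal rational curve with $r$ cross points and $s$ solitary points has
$g$ nodes in all, so $(-1)^r=(-1)^g(-1)^s$. Applying \eqref{fubini} to $J_\RR\to|L|_\RR$ and using
Propositions \ref{nullity} and \ref{nodal}, we get
$$
e(J_\RR)=(-1)^g(n_+-n_-).
$$
The theorem is thereby reduced to the following equality.

\begin{prop}
\label{comparison}
$e(J_\RR)=e(X^{[g]}_\RR)$.
\end{prop}

We first recall the Leray--Hirsch theorem, in a form that does not require local triviality.
For a locally compact semialgebraic set $V$, put
$$
p(V)=\sum_i\dim H^i_c(V;\ZZ/2)\,t^i\in\ZZ[t].
$$
The value of this polynomial at $t=-1$ is $e(V)$.

\begin{lem}
\label{LH}
Let $f:V\to B$ be a proper continuous map of locally compact semialgebraic sets, and let $\lambda$ be
a topological real line bundle on $V$. Suppose that every fiber of $f$ is homeomorphic to $\RR\PP^k$ in
such a way that $\lambda$ restricts to the tautological bundle. Then
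$$
p(V)=(1+t+\dots+t^k)\,p(B).
$$
\end{lem}

\begin{proof}
Let $w=w_1(\lambda)$. The classes $1,w,\dots,w^k$ restrict to a basis of the mod $2$ cohomology of
each fiber. They define a morphism
$$
\bigoplus_{i=0}^k(\ZZ/2)_B[-i]\longrightarrow Rf_*(\ZZ/2)_V,
$$
which is an isomorphism on stalks by proper base change \cite[\S2.6]{ks}. Now take cohomology with
compact supports.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comparison}]
Consider the relative Hilbert scheme
$$
\Gamma=\{(Z,C)\in X^{[g]}\times|L| : Z\subset C\}.
$$
For $(Z,C)\in\Gamma$, let $\II_Z$ and $\II_{Z/C}$ be the ideal sheaves of $Z$ in $X$ and in $C$.
By adjunction, $L|_C$ is the dualizing sheaf $\omega_C$. Its subsheaf $\FF=\II_{Z/C}\otimes L$ has
colength $g$, so $\chi(\FF)=(g-1)-g=-1$. We obtain morphisms of real projective schemes
$$
X^{[g]}\xleftarrow{\ \alpha\ }\Gamma\xrightarrow{\ \beta\ }J,
\qquad \alpha(Z,C)=Z,\quad\beta(Z,C)=(C,\FF).
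$$
The second is the Abel map of \cite{ak}.

\smallskip
\emph{Step 1: the strata match.}
The equation of $C$ gives an exact sequence $0\to\OO_X\to\II_Z\otimes L\to\FF\to0$.
Since $H^1(\OO_X)=0$ and $\chi(\FF)=-1$,
\begin{equation}
\label{key}
h^0(\II_Z\otimes L)=1+h^0(\FF)=h^1(\FF).
\end{equation}
For $k\ge0$, put
\begin{align*}
H_k&=\{Z\in X^{[g]}_\RR : h^0(\II_Z\otimes L)=k+1\},\\
J_k&=\{(C,\FF)\in J_\RR : h^1(\FF)=k+1\}.
\end{align*}
By semicontinuity these sets are Zariski locally closed, and only finitely many are nonempty.
They partition $X^{[g]}_\RR$ and $J_\RR$, because $h^0(\II_Z\otimes L)\ge h^0(L)-g=1$ and
$h^1(\FF)\ge-\chi(\FF)=1$. By \eqref{key}, the sets $H_k$ and $J_k$ have one and the same preimage
$\Gamma_k$ in $\Gamma_\RR$. The maps
$$
H_k\xleftarrow{\ \alpha\ }\Gamma_k\xrightarrow{\ \beta\ }J_k
$$
are proper, since $\Gamma_\RR$ is compact. We show that Lemma \ref{LH} applies to both.

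\smallskip
\emph{Step 2: the fibers of $\alpha$.}
The fiber over $Z\in H_k$ consists of the real curves containing $Z$. It is a linear subspace
$\RR\PP^k$ of $|L|_\RR=\RR\PP^g$. For $\lambda$ we take the pull-back of the tautological bundle
of $|L|_\RR$.

\smallskip
\emph{Step 3: the fibers of $\beta$.}
Let $E$ be the rank $g$ vector bundle on $\Gamma$ with fiber $H^0(L|_Z)$ at $(Z,C)$. It is defined
over $\RR$, and for $\lambda$ we take the real part of $\det E$.

Fix $(C,\FF)\in J_k$. By Lemma \ref{reality}, the sheaf $\FF$ is defined over $\RR$, and hence so is
$W=\Hom(\FF,\omega_C)$. By Serre duality, $\dim W=h^1(\FF)=k+1$. A nonzero element of $W$ is
injective and has cokernel of length $\chi(\omega_C)-\chi(\FF)=g$. Its image is therefore
$\II_{Z/C}\otimes L$ for a unique $Z$ of length $g$. Every point of $\beta^{-1}(C,\FF)$ arises
in this way. Two elements of $W$ give the same $Z$ exactly when they are proportional, since $\End\FF=\CC$.

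Let $\PP W$ be the space of lines in $W$. On $C\times\PP W$, the universal homomorphism gives
an exact sequence
$$
0\to\FF\boxtimes\OO(-1)\to\omega_C\boxtimes\OO\to L|_{\mathcal Z}\to0 .
$$
The subscheme $\mathcal Z$ is flat over $\PP W$, because the homomorphism is injective on each fiber.
So $\mathcal Z$ defines a real morphism $\iota:\PP W\to\Gamma$, which we have just seen to be a bijection
onto the complex fiber of $\beta$. It therefore maps $(\PP W)_\RR=\RR\PP^k$ homeomorphically onto the
real fiber. Pushing the sequence forward to $\PP W$, and using $h^0(\FF)=k$, $h^0(\omega_C)=g$,
$h^1(\FF)=k+1$ and $h^1(\omega_C)=1$, we get an exact sequence defined over $\RR$:
$$
0\to\OO(-1)^{\oplus k}\to\OO^{\oplus g}\to\iota^*E\to\OO(-1)^{\oplus(k+1)}\to\OO\to0 .
$$
Hence $\iota^*\det E\cong\OO(k)\otimes\OO(-k-1)=\OO(-1)$, and $\lambda$ is tautological on the fiber.

\smallskip
\emph{Step 4: cancellation.}
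Lemma \ref{LH} now gives
$$
(1+t+\dots+t^k)\,p(H_k)=p(\Gamma_k)=(1+t+\dots+t^k)\,p(J_k).
$$
As $\ZZ[t]$ has no zero divisors, $p(H_k)=p(J_k)$. Putting $t=-1$, we get $e(H_k)=e(J_k)$.
Summing over $k$ proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\section{Proof of Theorem \ref{realG}}
\label{sec:gottsche}

\subsection{Subschemes supported at a point}
Let $\hilb^n(0)$ be the variety of length $n$ subschemes of $\CC^2$ supported at the origin.
We use the cell decomposition of Ellingsrud and Str\o mme \cite{es}: grouping the ideals by their
lexicographic initial ideal divides $\hilb^n(0)$ into affine spaces, one for each partition of $n$, and
a partition with $l$ parts gives a cell of dimension $n-l$. The cells have polynomial parametrizations
valid over any field \cite[Corollary 3.1 and Theorem 3.3]{cv}, so their real loci are real affine spaces
of the same dimensions. A part of size $r$ adds $r-1$ to the dimension, while $e(\RR^d)=(-1)^d$ and
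$e(\CC^d)=1$. Therefore
\begin{align*}
a&:=\sum_{n\ge0}e(\hilb^n(0)_\RR)\,q^n=\prod_{r\ge1}\bigl(1+(-q)^r\bigr)^{-1},\\
b&:=\sum_{n\ge0}e(\hilb^n(0))\,q^{2n}=\prod_{s\ge1}(1-q^{2s})^{-1}.
\end{align*}
Near a real point of $X$ there are holomorphic coordinates in which $c$ is the standard conjugation.
So $a$ is the generating series of Euler characteristics for real subschemes supported at a given real
point. Likewise, $b$ is the series for a given pair of conjugate points, since there the component at one
point determines the other.

\subsection{Moving the support}
Put $m=(e_\CC-e_\RR)/2$. Let $V^n_{ij}\subset X^{[n]}_\RR$ consist of the subschemes whose support has
exactly $i$ real points and $j$ conjugate pairs. Number the real points, number the pairs, and choose a
point in each pair. These choices form a covering of $V^n_{ij}$ of degree $i!\,j!\,2^j$. The covering
space is a locally trivial bundle over the space of marked supports. Choosing the points one at a time,
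we see that this base has Euler characteristic
$$
e_\RR(e_\RR-1)\cdots(e_\RR-i+1)\cdot 2m(2m-2)\cdots(2m-2j+2).
$$
The Euler characteristic of the fiber is the coefficient of $q^n$ in $(a-1)^i(b-1)^j$. Thus
$$
\sum_n e(V^n_{ij})\,q^n=\binom{e_\RR}{i}(a-1)^i\binom mj(b-1)^j .
$$
By the binomial theorem, the sum over all $i,j\ge0$ is $a^{e_\RR}b^m$, as claimed. \qed

\section{Examples}

\subsection{Genus two}
For $g=2$, the system $|L|$ makes $X$ a double cover of $\PP^2$, and only $k=0$ and $k=1$ occur.
The set $H_1$ consists of the real fibers of the cover, so it is $\RR\PP^2$. The set $J_1$ consists of
the pairs $(C,\OO_C)$ with $C$ real, so it is the dual plane. Between them, $\Gamma_1$ is the manifold of
real flags, with
$$
p(\Gamma_1)=(1+t)(1+t+t^2).
$$
This polynomial vanishes at $t=-1$, which shows why Step 4 must cancel before it evaluates.
Corollary \ref{ryz} gives $12+e_\RR(e_\RR-2)/2$ for the signed number of real bitangents of the
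branch sextic.

\subsection{The complex formula}
Define $H_k$, $J_k$ and $\Gamma_k$ with complex points in place of real ones. Since
$e(\CC\PP^k)=k+1$ is never zero, Lemma \ref{LH} becomes unnecessary. Formulas \eqref{key} and
\eqref{fubini} give
$$
(k+1)\,e(H_k)=e(\Gamma_k)=(k+1)\,e(J_k),
$$
and so $e(J)=e(X^{[g]})$. In \cite{beauville}, the corresponding equality is deduced from the
theorems of Batyrev or Huybrechts on birational manifolds.

\end{document}
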